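\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\cA{{\mathcal A}}
\def\DD{{\mathcal D}}
\def\cE{{\mathcal E}}
\def\cH{{\mathcal H}}
\def\cK{{\mathcal K}}
\def\cO{{\mathcal O}}
\def\cX{{\mathcal X}}
\def\cY{{\mathcal Y}}
\def\fg{{\mathfrak g}}
\def\fh{{\mathfrak h}}
\def\fn{{\mathfrak n}}
\def\oQ{\overline{\mathbb Q}}
\def\oX{\overline{\mathcal X}}
\def\CH{{\rm CH}}
\def\Pic{{\rm Pic}}
\def\End{{\rm End}}
\def\Ker{{\rm Ker}\,}
\def\Im{{\rm Im}}
\def\Spec{{\rm Spec}\,}
\def\dlog{d\log}
\def\div{{\rm div}\,}
\def\trdeg{{\rm tr.deg}}

\begin{document}
\title{Relations among Decomposable Higher Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $X$ be a smooth complex projective variety, and $k$ an algebraically
closed subfield of $\C$. We show that the kernel of the product map from
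$\Pic^0(X)\otimes k^*$ to the higher Chow group $\CH^2(X,1)_{\Q}$ involves
only those simple factors of $\Pic^0(X)$ whose number of moduli over $k$
is at most their dimension. On a very general curve of genus $g\ge 2$, the
shortest relation among the products of divisor classes of degree zero
with constants has exactly $2g-3$ terms. We also show that the regulator
on $K_2$ vanishes for any curve with simple Jacobian which cannot be
defined over a field of transcendence degree $g$.
\end{abstract}
\maketitle

\centerline{{\bf Introduction}}

\bigskip\noindent
Let $X$ be a connected smooth complex projective variety. Multiplying
divisor classes by constants, we get a morphism to the higher Chow group [5]
$$
\Pic^0(X)\otimes_{\Z}\C^*\to\CH^2(X,1)_{\Q}.
\leqno(0.1)
$$
The source is a $\Q$-vector space, in which $D\otimes a\ne 0$ unless $D$
or $a$ is torsion. A nonzero element of the kernel of (0.1) will be called
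a {\it relation}. Its {\it length} is the least number of terms needed to
write it as $\sum_iD_i\otimes a_i$. We study the problem of how short a
relation can be, and in particular whether a single product $D\otimes a$
can vanish.

If $X$ is a curve, the image of (0.1) is Bloch's group $V(X)_{\Q}$, see
[4], and $D\otimes a$ is a symbol in the sense of Somekawa [17]. The cycle
map to Deligne cohomology is zero on the image of (0.1), and so it gives
no information. Bloch conjectured that $D\otimes a$ vanishes if the curve,
$D$ and $a$ are all defined over $\oQ$. At the other extreme, it does not
vanish if $D$ is not torsion and $a$ is transcendental over a field of
definition of $X$ and $D$, see [16], (5.12), and also [14]. This criterion
says nothing when $a$ is algebraic or depends algebraically on $(X,D)$.
As far as we know, the problem was open even for a single product on a
very general curve. The closest result concerns the usual Chow group:
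Voisin [18] proved recently that $D^2\ne 0$ in $\CH^2(A)_{\Q}$ for any
non-torsion $D\in\Pic^0(A)$, if $A$ is a very general abelian variety of
dimension at least $4$.

Let $k$ be an algebraically closed subfield of $\C$. For a complex abelian
variety $A$, let $\mu_k(A)$ be the least transcendence degree over $k$ of
a field of definition of $A$ containing $k$. We denote by $P_k(X)$ the sum
of the simple abelian subvarieties $A$ of $\Pic^0(X)$ such that
$\mu_k(A)\le\dim A$. Our main result needs no genericity assumption:

\medskip\noindent
{\bf 0.2.~Theorem.} {\it Any relation which belongs to
$\Pic^0(X)\otimes k^*$ belongs to $P_k(X)\otimes k^*$. In particular,
{\rm (0.1)} is injective on $\Pic^0(X)\otimes k^*$ if $\mu_k(A)>\dim A$ for
every simple factor $A$ of $\Pic^0(X)$.}

\medskip
Here no condition is imposed on the fields of definition of the divisors.
We say that a curve or a polarized abelian variety is {\it very general}
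if it defines a generic point of its moduli space over $\oQ$. For such a
curve we can answer the above problem exactly (see (5.1) and (5.3)):

\medskip\noindent
{\bf 0.3.~Theorem.} {\it On a very general curve of genus $g\ge 2$, there
are relations, and their minimal length is $2g-3$. On a very general
polarized abelian variety of dimension $g$, any relation has length at
least $g(g-1)/2$. If $g\ge 3$, then in both cases the image of $D\otimes a$
by {\rm (0.1)} is nonzero for all non-torsion $D$ and all $a$ other than
roots of unity.}

\medskip
So the last assertion is false in genus $2$. The shortest relations also
show that the inequality in Theorem~(0.2) is optimal in each dimension
$g\ge 2$. We do not know whether the bound for abelian varieties is
attained when $g\ge 4$, see (5.4).

The same argument applies to the regulator on $K_2$:

\medskip\noindent
{\bf 0.4.~Theorem.} {\it If $P_{\oQ}(X)=0$, then the regulator
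$$
H^0(X,\cK_2)\to H^1(X,\C/\Q(2))
$$
is zero. In particular, a curve of genus $g$ with simple Jacobian and
nonzero regulator is defined over a field of transcendence degree at most
$g$ over $\Q$.}

\medskip
For a very general curve of genus $g\ge 2$, which has $3g-3$ moduli, this
vanishing is due to Collino [7] and to Green and Griffiths [11]. By
Theorem~(0.4), $g+1$ moduli are enough if the Jacobian is simple.

For the proofs, we write a relation as the tame symbol of an element of
$K_2$, and spread this element out over $k$. Its logarithmic differential
is a closed $2$-form which is regular on the total space of the family.
We show that this form is nonzero, and that this is possible only if the
family has few moduli. The first point is obtained by comparing tame
symbols with residues of logarithmic forms, as in [16], (5.10). The second
uses the argument of Bl\'azquez-Sanz, Casale, Freitag and Nagloo [3] for
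the Ax-Schanuel theorem. Theorems of this type were applied earlier to the
rank of Betti maps (see Gao's appendix to [1]), and [3] is used also in
[18], in a step attributed there to Baldi.

\bigskip\bigskip
\centerline{{\bf 1.~Logarithmic forms attached to symbols}}

\bigskip\noindent
{\bf 1.1.~Tame symbols.}
Let $V$ be a connected smooth variety over an algebraically closed field
$k$ of characteristic $0$. Then $\CH^2(V,1)=H^1(V,\cK_2)$ is the homology
of the complex
$$
K_2(k(V))\buildrel{\partial}\over\longrightarrow
\bigoplus_Zk(Z)^*\buildrel{\rm div}\over\longrightarrow
\bigoplus_{Z'}\Z,
\leqno(1.1.1)
$$
where $Z$ and $Z'$ run over the irreducible closed subvarieties of
codimension $1$ and $2$, and $\partial=(\partial_Z)$ is the tame symbol,
see e.g.\ [13]. The product of $[Z]$ with $a\in k^*$ is represented by the
constant $a\in k(Z)^*$.

For $\alpha=\sum_j\{f_j,h_j\}\in K_2(k(V))$, put
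$$
\dlog\alpha=\sum_j\frac{df_j}{f_j}\wedge\frac{dh_j}{h_j}
\in\Omega^2_{k(V)/k}.
$$
If $z$ is a local equation of $Z$, then $\dlog\alpha$ is the sum of
$dz/z\wedge dw/w$ and a form regular at the generic point of $Z$, where $w$
is a unit with $w|_Z=\pm(\partial_Z\alpha)^{\pm 1}$. The first term is
regular there if and only if $d(w|_Z)=0$. So we have
$$
\dlog\alpha\,\,\,\text{has no pole along}\,\,\,Z
\iff\partial_Z\alpha\in k^*.
\leqno(1.1.2)
$$

\medskip\noindent
{\bf 1.2.~Number of moduli.}
From now on, $k$ is an algebraically closed subfield of $\C$. If a complex
abelian variety is defined over an algebraically closed subfield, then so
are its polarizations, its abelian subvarieties and its quotients. Hence
$\mu_k(A)$ depends only on the isogeny class of $A$. By definition we have
$$
\mu_k(A)\ge\mu_{\oQ}(A)-\trdeg(k/\Q).
\leqno(1.2.1)
$$

Assume $A=\cA\times_B\Spec\C$, where $\cA$ is a polarized abelian scheme
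over a connected smooth $k$-variety $B$ with $k(B)\subset\C$. A polarized
abelian variety is defined over the algebraic closure of its field of
moduli. So $\mu_k(A)$ is the dimension of the image of $B$ in the moduli
space, that is, the generic rank of the period map of $\cA_{\C}\to B_{\C}$.

\medskip\noindent
{\bf 1.3.~Forms of weight four.}
Let $\pi:\cA\to B$ be a polarized abelian scheme over a connected smooth
complex variety. Put $H_R=R^1\pi_*R$ for $R=\Z,\Q,\C$. Let $(\cH,\nabla)$
be the first relative algebraic de Rham cohomology with the Gauss-Manin
connection, and $F=\pi_*\Omega^1_{\cA/B}\subset\cH$.

The group $H^1(B,H_{\Q})$ has a mixed Hodge structure, which is functorial
for morphisms of variations of Hodge structure. With these structures, the
Leray spectral sequence of a smooth projective morphism is a spectral
sequence of mixed Hodge structures, see [15] and also [2].

An algebraic form $\psi\in\Gamma(B,\Omega^1_B\otimes F)$ with
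$\nabla\psi=0$ has a class $[\psi]\in H^1(B,H_{\C})$. We call $\psi$ a
{\it form of weight four} if the image of $[\psi]$ in $H^1(B,H_{\C})/W_3$
is nonzero and rational.

\medskip\noindent
{\bf 1.4.~Spreading out.}
Let $X$ be as in the introduction, and
$\alpha=\sum_j\{f_j,h_j\}\in K_2(\C(X))$. We assume
$$
\partial_Z\alpha\in k^*\quad\text{for any prime divisor}\,\,\,Z\subset X.
\leqno(1.4.1)
$$
Choose $x\in X$ at which all the $f_j,h_j$ are invertible, and replace
$\alpha$ by $\alpha-\sum_j\{f_j(x),h_j(x)\}$. This does not change the tame
symbols. We say that $\alpha$ is {\it normalized} after this replacement,
and we include the new entries among the $f_j,h_j$. Choose also simple
abelian varieties $A_i$ and a morphism $X\to\prod_iA_i$ which is bijective
on the first rational cohomology. Up to isogeny, the $A_i$ are the simple
factors of $\Pic^0(X)$.

All these data are defined over a subfield $k(B)$ of $\C$, where $B$ is a
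connected smooth affine $k$-variety. Shrinking $B$, we get a smooth
projective morphism $\pi:\cX\to B$ with a section $\sigma$ given by $x$,
polarized abelian schemes $\cA_i\to B$, and a $B$-morphism
$\cX\to\prod_i\cA_i$. We view $\alpha$ as an element of $K_2(k(\cX))$. Let
$\cX^{\circ}$ be the open subvariety of $\cX$ on which all the $f_j,h_j$
are invertible. We may assume that each component of its complement
dominates $B$, and that $\sigma(B)\subset\cX^{\circ}$. Put
$$
\omega=\dlog\alpha\in\Omega^2_{k(\cX)/k}.
$$
Tame symbols are compatible with the extension of constants
$k(B)\subset\C$. So $\omega$ is a closed regular $2$-form on $\cX$ by
(1.1.2) and (1.4.1). Since $\alpha$ is normalized, we have
$\sigma^*\omega=0$. Note that $X$ is the fiber of $\cX_{\C}\to B_{\C}$ over
the point defined by $k(B)\subset\C$.

\medskip\noindent
{\bf 1.5.~Proposition.} {\it If $\omega\ne 0$, then one of the abelian
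schemes $\cA_{i,\C}\to B_{\C}$ has a form of weight four.}

\medskip\noindent
{\it Proof.}
We extend scalars from $k$ to $\C$, omit this from the notation, and divide
$\omega$ by $(2\pi i)^2$. On any smooth compactification of $\cX^{\circ}$
with normal crossing boundary, $\omega$ is a logarithmic form. So its class
in $H^2(\cX^{\circ},\C)$ is nonzero and belongs to $F^2$, see [8], 3.2.13-14.
This class is rational, being a sum of products of classes of units. Since
$F^2\cap\overline{F}{}^2\cap W_3=0$, it does not belong to $W_3$.

The kernel of $H^2(\cX,\Q)\to H^2(\cX^{\circ},\Q)$ is spanned by classes of
divisors, and is contained in $W_2$. By strictness, the morphism
$$
H^2(\cX,\Q)/W_3\to H^2(\cX^{\circ},\Q)/W_3
$$
is injective. Hence the class $[\omega]\in H^2(\cX,\C)$ is nonzero and
rational modulo $W_3$. (It need not be rational itself.)

The same reasoning applies to the restriction of $\omega$ to a fiber
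$\cX_b$. As $H^2(\cX_b,\Q)$ is pure of weight $2$, this restriction must be
zero. So $\omega$ is a section of $\pi^*\Omega^1_B\wedge\Omega^1_{\cX}$, and
it defines
$$
\psi\in\Gamma(B,\Omega^1_B\otimes\pi_*\Omega^1_{\cX/B}).
$$
Let $L$ be the Leray filtration on $H^2(\cX,\Q)$. By the construction of
the Gauss-Manin connection in [12], we have $\nabla\psi=0$, and $[\psi]$ is,
up to a sign, the image of $[\omega]\in L^1_{\C}$ in $H^1(B,R^1\pi_*\C)$.

Put $M=L^1\cap\Ker\sigma^*$. This is a mixed Hodge substructure of
$H^2(\cX,\Q)$, and $[\omega]\in M_{\C}$. Since $L^2=\pi^*H^2(B,\Q)$, we have
$M\cap L^2=0$. So the morphism of mixed Hodge structures
$M\to H^1(B,R^1\pi_*\Q)$ is injective. Using strictness again, we see that
$[\psi]$ is nonzero and rational modulo $W_3$. Finally, $R^1\pi_*\Q$ is the
direct sum of the variations defined by the $\cA_i$, and one of the
components of $\psi$ has the required property.

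\bigskip\bigskip
\centerline{{\bf 2.~Monodromy along subvarieties}}

\bigskip\noindent
{\bf 2.1.~Monodromy Lie algebras.}
Let $(\cE,\nabla)$ be an algebraic vector bundle with an integrable
connection on a connected smooth complex variety $Y$. For $y\in Y$, let
$$
\fg(Y,y)\subset\End(\cE_y)
$$
be the Lie algebra of the Zariski closure of the monodromy group. If
$Y'\to Y$ is a dominant morphism of connected smooth varieties, the image
of $\pi_1(Y')$ has finite index in $\pi_1(Y)$. So this Lie algebra does not
change under such a pull-back.

We will use the following consequence of the identity theorem. A connected
locally closed complex submanifold of an algebraic variety has irreducible
Zariski closure, and its nonempty open subsets have the same closure.

The next lemma is a form of the Ax-Schanuel theorem of [3]. We give the
proof, which follows the argument of that paper, since we need a conclusion
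on tangent spaces.

\medskip\noindent
{\bf 2.2.~Lemma.} {\it Let $e$ be an algebraic section of $\cE$. Assume
$e$ is horizontal along a connected locally closed complex submanifold
$\Lambda$ which is Zariski dense in $Y$. Then there is $y\in\Lambda$ such
that}
$$
[\fg(Y,y),\fg(Y,y)]\,e(y)\subset\Im(\nabla e:T_yY\to\cE_y).
\leqno(2.2.1)
$$

\medskip\noindent
{\it Proof.}
We may assume $\Lambda$ simply connected. Let $n$ be the rank of $\cE$, and
$P\to Y$ its frame bundle. The pull-back of $\cE$ to $P$ has a tautological
frame $u$. Write $\nabla u=u\theta$. Then $\theta$ is an algebraic $1$-form
on $P$ with values in $\End(\C^n)$, and
$$
d\theta+\theta\wedge\theta=0.
\leqno(2.2.2)
$$
A horizontal frame along $\Lambda$ lifts $\Lambda$ to a submanifold
$\Lambda'\subset P$ on which $\theta$ vanishes. Let $V$ be a smooth dense
Zariski-open subset of the Zariski closure of $\Lambda'$ on which
$\fh_p:=\theta(T_pV)$ has constant dimension. Shrinking $\Lambda$, we may
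assume $\Lambda'\subset V$. The morphism $V\to Y$ is dominant.

Let $\xi$ be a local holomorphic vector field on $V$ with $\theta(\xi)=0$.
By (2.2.2) and Cartan's formula, the Lie derivative of $\theta|_V$ along
$\xi$ is zero. So the flow of $\xi$ preserves $\theta|_V$, and $\fh_p$ is
constant on its orbits. Thus the differential of the morphism
$p\mapsto\fh_p$ from $V$ to a Grassmannian vanishes on the subbundle
$\Ker\theta|_V$, which contains the tangent spaces of $\Lambda'$. This
morphism is then constant on $\Lambda'$, and hence on $V$. Let $\fh$ be its
value. As $d\theta|_V$ also has values in $\fh$, it follows from (2.2.2) that
$\fh$ is a Lie subalgebra.

Take $p\in\Lambda'$ with image $y$, and identify $\cE_y$ with $\C^n$ by
$u(p)$. The connection form on $V$ has values in $\fh$. So the monodromy
group of $V$ at $p$ is contained in the connected Lie group with Lie algebra
$\fh$. By (2.1), $\fg(Y,y)$ is contained in the algebraic hull
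$\overline{\fh}$ of $\fh$. Chevalley's theorem ([6], 7.9) says that
$[\overline{\fh},\overline{\fh}]=[\fh,\fh]$. We get
$$
[\fg(Y,y),\fg(Y,y)]\subset\fh.
$$

On the other hand, the morphism $u^{-1}e:V\to\C^n$ is constant on
$\Lambda'$ by hypothesis. So it is a constant $c$ on $V$, and the pull-back
of $\nabla e$ to $V$ is $u\theta c$. This shows that $\fh\,e(y)$ is contained
in the image of $\nabla e$ at $y$, and (2.2.1) follows.

\medskip\noindent
{\bf 2.3.~Lemma.} {\it Let $B$ be a connected smooth complex variety
defined over an algebraically closed subfield $k_0$, and $(\cE,\nabla)$ an
integrable connection on $B$. Let $Y\subset B$ be a connected smooth locally
closed subvariety which is not contained in any proper closed subvariety
defined over $k_0$. Then $\fg(Y,y)$ is an ideal of $\fg(B,y)$ for any
$y\in Y$.}

\medskip\noindent
{\it Proof.}
Spread out $Y\to B$ over $k_0$, together with a smooth compactification of
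$Y$ with normal crossing boundary. We get morphisms of connected smooth
varieties $\cY\to T$ and $\cY\to B$, defined over $k_0$, such that the first
is topologically locally trivial and has $Y$ as a fiber. So the image of
$\pi_1(Y,y)$ in $\pi_1(\cY,y)$ is a normal subgroup. The closure of the image
of $\cY$ in $B$ is defined over $k_0$ and contains $Y$. Hence $\cY\to B$ is
dominant, and we can apply (2.1).

\bigskip\bigskip
\centerline{{\bf 3.~Bound for the number of moduli}}

\bigskip\noindent
{\bf 3.1.~Theorem.} {\it Let $\cA\to B$ be as in {\rm (1.3)}, of relative
dimension $g$ and with simple geometric generic fiber. If it has a form of
weight four, then its period map has rank at most $g$.}

\medskip\noindent
{\it Proof.}
We use two theorems of Deligne ([8], 4.1.2 and 4.2.6). For a smooth
projective family over a smooth variety, the monodromy invariants form a
constant Hodge substructure of the cohomology of the fibers (the theorem of
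the fixed part), and the monodromy representation is semisimple. We may
assume that the period map is not constant. Then the monodromy group of
$H_{\Z}$ is infinite by the first theorem.

Let $\psi$ be a form of weight four. We extend $\nabla$ to an integrable
connection on
$$
\cE=\cH\oplus\cO_B\,e\quad\text{by}\quad\nabla e=\psi.
$$
The associated local system is an extension of $\C$ by $H_{\C}$, whose class
is $\pm[\psi]$. For $y\in B$, put
$$
\fn_y=\{\xi\in\fg(B,y):\xi|_{\cH_y}=0\},\quad
N_y=\fn_y\,e(y)\subset\cH_y.
$$
The map $\xi\mapsto\xi e(y)$ identifies $\fn_y$ with $N_y$, and the $N_y$
form a local subsystem $N$ of $H_{\C}$. As $\fg(B,y)$ maps $\cE_y$ to $\cH_y$,
we have
$$
[\eta,\xi]\,e(y)=\eta(\xi e(y))\quad\text{for}\,\,\,
\eta\in\fg(B,y),\,\,\xi\in\fn_y.
\leqno(3.1.1)
$$

We first prove
$$
N_y\not\subset F_y\quad\text{for any}\,\,\,y\in B.
\leqno(3.1.2)
$$
Let $E$ be the center of the endomorphism algebra of the local system
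$H_{\Q}$. This algebra is semisimple, and it has a Hodge structure of weight
$0$ by the theorem of the fixed part. The circle group defining the Hodge
structure acts by algebra automorphisms. Being connected, it acts trivially
on $E\otimes\C$, which is a product of copies of $\C$. So $E$ consists of
endomorphisms of the variation of Hodge structure, and it is a field since
the generic fiber is simple. The decomposition
$$
H_{\C}=\bigoplus_{\tau:E\to\C}H_{\tau}
$$
is the isotypic decomposition of the local system. Now $H^1(B,H_{\Q})/W_3$ is
an $E$-vector space, and all the $\tau$-components of a nonzero element of
such a space are nonzero. Therefore the component of $[\psi]$ in
$H^1(B,H_{\tau})$ is nonzero for every $\tau$.

Let $G$ be the Zariski closure of the monodromy group of $\cE$ at $y$. The
kernel of $G\to GL(\cH_y)$ is an algebraic subgroup of a vector group. So it
is connected with Lie algebra $\fn_y$, and acts trivially on $\cE_y/N_y$. The
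image of $G$ in $GL(\cH_y)$ is reductive by semisimplicity. Hence
$\cE_y/N_y$ is a semisimple representation, and $[\psi]$ vanishes in
$H^1(B,H_{\C}/N)$. Since $N=\bigoplus_{\tau}(N\cap H_{\tau})$, this implies
$N\cap H_{\tau}\ne 0$ for every $\tau$.

The polarization defines a flat Hermitian form on $H_{\C}$ which is definite
on $F_y$. If $N_y\subset F_y$, then $N$ is unitary. Each $H_{\tau}$ is then
unitary, because it is isotypic and meets $N$. So the monodromy group of
$H_{\Z}$ is bounded, and hence finite. This is a contradiction, and (3.1.2)
is proved.

Take now a countable algebraically closed field $k_0\subset\C$ over which
$B$, $\cA$ and $\psi$ are defined. We call a point of $B$ generic if it lies
on no proper closed subvariety defined over $k_0$. At a generic point $b$,
the fiber of $\cA$ is simple, and both $\psi:T_bB\to F_b$ and the
Kodaira-Spencer map have maximal rank. Fix such a point. In a flat
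trivialization near $b$, we have $\psi=ds$, where $s$ is a holomorphic map of
constant rank with values in $\cH_b$. This rank is at most $g=\dim F_b$.
Let $\Lambda$ be a small connected neighborhood of $b$ in $s^{-1}(s(b))$. It
is a submanifold of codimension at most $g$, along which $e$ is horizontal.
So it is enough to show that the period map is constant on $\Lambda$.

Assume it is not. Let $Y$ be the smooth part of the Zariski closure of
$\Lambda$, and replace $\Lambda$ by a nonempty connected open subset of
$\Lambda\cap Y$. As the closure of $Y$ contains $b$, the hypothesis of
Lemma~(2.3) holds, and $Y$ contains generic points of $B$. Take $y\in\Lambda$
as in Lemma~(2.2), and put $\fg'=\fg(Y,y)$. Then
$$
[\fg',\fg']\,e(y)\subset F_y.
\leqno(3.1.3)
$$

The subspace of $\cH_y$ annihilated by $\fg'$ is the fixed part of $H_{\C}$
on a finite \'etale covering of $Y$. It comes from a rational subvariation,
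which is either zero or the whole, since some fibers of $\cA$ over $Y$ are
simple. In the second case the period map would be constant on $\Lambda$.
So $\cH_y$ is a semisimple $\fg'$-module without trivial summand, and hence
$\fg'N_y=N_y$. By (3.1.1) this means $\fn_y=[\fg',\fn_y]$. As $\fg'$ is an
ideal of $\fg(B,y)$ by Lemma~(2.3), we get first $\fn_y\subset\fg'$, and then
$\fn_y\subset[\fg',\fg']$. Thus (3.1.3) gives $N_y\subset F_y$. This
contradicts (3.1.2), and Theorem~(3.1) is proved.

\medskip\noindent
{\bf 3.2.~Corollary.} {\it In the situation of {\rm (1.4)}, we have
$\omega=0$ if $P_k(X)=0$.}

\medskip\noindent
{\it Proof.}
Otherwise Proposition~(1.5) and Theorem~(3.1), together with (1.2), give
$\mu_k(A_i)\le\dim A_i$ for some $i$.

\medskip\noindent
{\bf 3.3.~Remark.}
The condition $\nabla\psi=0$ implies that the image of $s$ is isotropic in
$\cH_b$, and that the Kodaira-Spencer map $\kappa$ satisfies
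$\kappa(v)\psi(w)=\kappa(w)\psi(v)$. If $\psi$ is an isomorphism, this is the
cubic condition of Donagi and Markman [9] for a Lagrangian fibration. If
$\psi$ has small rank, this local condition allows many more than $g$
moduli, and the global argument is needed for this case.

\bigskip\bigskip
\centerline{{\bf 4.~Proofs of Theorems~(0.2) and (0.4)}}

\bigskip\noindent
{\bf 4.1.~Proposition.} {\it If $P_k(X)=0$, then {\rm (0.1)} is injective on
$\Pic^0(X)\otimes k^*$.}

\medskip\noindent
{\it Proof.}
Let $t$ be in the kernel. Replacing $t$ by a multiple, we may assume that it
vanishes in $\CH^2(X,1)$. Write its image in $\Pic(X)\otimes k^*$ as
$\sum_i[D_i]\otimes a_i$, where the $D_i$ are distinct prime divisors. By
(1.1.1) there is $\alpha\in K_2(\C(X))$ whose tame symbol is $a_i$ along
$D_i$, and $1$ along the other prime divisors. We normalize $\alpha$ and
spread it out as in (1.4). Then $\omega=0$ by Corollary~(3.2).

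Let $\oX$ be a smooth projective compactification of $\cX$ over $k$. By
(1.1.2) we have $\partial_Z\alpha\in k^*$ for every prime divisor $Z$ of
$\oX$, including those at infinity. So we can define
$$
\overline{t}=\sum_Z\,[Z]\otimes\partial_Z\alpha\in\Pic(\oX)_{\Q}\otimes k^*,
$$
and its image in $\CH^2(\oX,1)_{\Q}$ is zero. The pull-back of $\overline{t}$
to $X$ is $t$, since the divisors which do not meet the generic fiber of
$\pi$ do not contribute.

Let $\Gamma\to\oX$ be a morphism from a connected smooth projective curve
over $k$. By Weil reciprocity, taking the product of the components in
(1.1.1) defines a morphism $\CH^2(\Gamma,1)\to k^*$. Its composition with the
pull-back sends $D\otimes a$ to $a^{\deg D|_{\Gamma}}$. Hence $\overline{t}$ is
annihilated by $\deg_{\Gamma}\otimes\,{\rm id}$ for all $\Gamma$. Numerical
and algebraic equivalence coincide for divisors with $\Q$-coefficients. So
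$$
\overline{t}\in\Pic^0(\oX)_{\Q}\otimes k^*.
$$
The restriction to $X$ is induced here by a morphism of abelian varieties
$\Pic^0(\oX)_{\C}\to\Pic^0(X)$. Its image is defined over $k$, and is
therefore contained in $P_k(X)=0$. Thus $t$ vanishes in
$\Pic(X)_{\Q}\otimes k^*$, which contains $\Pic^0(X)\otimes k^*$.

\medskip\noindent
{\bf 4.2.~Proof of Theorem~(0.2).}
We may assume $\dim X>0$. Let $X'$ be the dual of the abelian variety
$\Pic^0(X)/P_k(X)$, and $q:\Pic^0(X)\to\Pic^0(X')$ the projection. Since
$P_k(X)$ is a sum of isotypic components, we have $P_k(X')=0$.

Take a smooth curve $\Gamma\subset X$ which is an intersection of very ample
divisors. The restriction $\Pic^0(X)\to\Pic^0(\Gamma)$ has finite kernel.
So a nonzero multiple $mq$ factors through a morphism
$q':\Pic^0(\Gamma)\to\Pic^0(X')$. The latter is induced by a divisor class on
$\Gamma\times X'$, obtained from the Poincar\'e bundle. Restriction to
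$\Gamma$ followed by this correspondence gives a morphism
$$
\CH^2(X,1)_{\Q}\to\CH^2(X',1)_{\Q}.
\leqno(4.2.1)
$$
By the projection formula, it is compatible with $mq\otimes{\rm id}$ via
(0.1). If $t\in\Pic^0(X)\otimes k^*$ is a relation, Proposition~(4.1) for $X'$
shows that $(q\otimes{\rm id})t=0$. This means $t\in P_k(X)\otimes k^*$.

\medskip\noindent
{\bf 4.3.~Proof of Theorem~(0.4).}
An element of $H^0(X,\cK_2)$ is given by $\alpha\in K_2(\C(X))$ with trivial
tame symbols. We may normalize it, since $H^2_{\DD}(\Spec\C,\Q(2))=0$. We
apply (1.4) with $k=\oQ$, and shrink $B$ so that
$\cX^{\circ}_{\C}\to B_{\C}$ is topologically locally trivial. The cup
products of the units $f_j,h_j$ define a class in the middle term of the
exact sequence (see [10])
$$
H^1(\cX^{\circ}_{\C},\C/\Q(2))\to H^2_{\DD}(\cX^{\circ}_{\C},\Q(2))
\to F^2H^2(\cX^{\circ}_{\C},\C).
$$
Its image in the last term is $[\omega]$, which is zero by Corollary~(3.2).
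So it comes from the first term.

Let $X^{\circ}=X\cap\cX^{\circ}_{\C}$, and let $I\subset H^1(X^{\circ},\Q)$ be
the space of monodromy invariants. We have shown that the restriction to
$X^{\circ}$ of the regulator of $\alpha$ belongs to $I\otimes\C/\Q(2)$. As
$H^1(X,\Q)\subset H^1(X^{\circ},\Q)$, the regulator belongs to
$(I\cap H^1(X,\Q))\otimes\C/\Q(2)$. But $I\cap H^1(X,\Q)=0$ by the theorem of
the fixed part, because the $A_i$ are simple and $\mu_{\oQ}(A_i)>0$. This
proves the first assertion. The second follows from it by the Torelli
theorem.

\bigskip\bigskip
\centerline{{\bf 5.~Case of very general curves and abelian varieties}}

\bigskip\noindent
{\bf 5.1.~Lower bounds.}
Assume $A=\Pic^0(X)$ is simple of dimension $g$. Let
$t=\sum_{i=1}^rD_i\otimes a_i$ be a relation, and $k$ the algebraic closure
of $\Q(a_1,\dots,a_r)$ in $\C$. Then $\mu_k(A)\le g$ by Theorem~(0.2). Using
(1.2.1) we get
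$$
r\ge\trdeg\,\Q(a_1,\dots,a_r)\ge\mu_{\oQ}(A)-g.
\leqno(5.1.1)
$$
It is classical that $A$ is simple if $X$ is a very general polarized abelian
variety or a very general curve of genus $g\ge 2$. In these cases
$\mu_{\oQ}(A)$ is respectively $g(g+1)/2$ and, by the Torelli theorem, $3g-3$.
This gives the lower bounds in Theorem~(0.3), and hence its last assertion.

It remains to construct a relation of length $2g-3$ on a very general curve.
We use two functions with few zeros and poles.

\medskip\noindent
{\bf 5.2.~Lemma.} {\it Let $X$ be a connected smooth complex projective curve
of genus $g\ge 2$. Any nonempty Zariski-open subset $U$ of $X^g$ contains a
point $(p_1,\dots,p_g)$ such that the $p_i$ are distinct, and some nonconstant
rational function has all its zeros and poles among them.}

\medskip\noindent
{\it Proof.}
We may assume that $U$ does not meet the diagonals. Consider the morphism
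$$
U\to\Pic^0(X),\quad(p_1,\dots,p_g)\mapsto[p_1+\dots+p_{g-1}-(g-1)p_g].
$$
Its differential is bijective if no nonzero holomorphic $1$-form vanishes at
all the $p_i$, and this holds at a general point. So the image contains a
nonempty Zariski-open subset, and hence a torsion point.

\medskip\noindent
{\bf 5.3.~Proposition.} {\it A very general curve $X$ of genus $g\ge 2$ has a
relation of length at most $2g-3$.}

\medskip\noindent
{\it Proof.}
For a nonzero $(n_i)\in\Z^g$, the condition that $\sum_in_ip_i$ be principal
defines a proper closed subset of $X^g$. So Lemma~(5.2) gives distinct points
$p_1,\dots,p_g$ and a nonconstant function $f$ with divisor supported on them,
such that
$$
\sum_in_ip_i\,\,\,\text{is not principal if}\,\,\,0<\max_i|n_i|\le 2g-1.
\leqno(5.3.1)
$$
Applying the lemma again, we get a nonconstant function $h$ with divisor
supported on $g$ other points $q_1,\dots,q_g$. Let $S$ be the set of these
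$2g$ points. We may assume $f(q_1)=h(p_1)=1$. Let $k$ be the algebraic closure
of the field generated by the $f(q_j)$ and the $h(p_i)$. Then
$$
\trdeg(k/\Q)\le 2g-2<3g-3.
\leqno(5.3.2)
$$

Let $\Z[S]^0$ be the group of divisors of degree $0$ supported on $S$. By Weil
reciprocity we have
$$
T:=\sum_{s\in S}\,s\otimes\partial_s\{f,h\}\in\Z[S]^0\otimes k^*.
$$
Its image $t$ in $\Pic^0(X)\otimes\C^*$ is annihilated by (0.1). The image of
$\Z[S]^0$ in $\Pic^0(X)$ has rank at most $2g-3$, since $\div f$ and $\div h$
are linearly independent. So $t$ is a sum of at most $2g-3$ terms, and we have
only to show $t\ne 0$.

Assume $t=0$. Then a nonzero multiple $mT$ is equal to
$\sum_l\div u_l\otimes c_l$, where the $u_l$ are units on $X\setminus S$ and
$c_l\in k^*$. So, with a suitable sign,
$$
\alpha=m\{f,h\}\pm\sum_l\{u_l,c_l\}
$$
has trivial tame symbols. As $3g-3>g$, we can apply Corollary~(3.2) over the
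ground field $\oQ$ to the normalization of $\alpha$. It shows that the form
$\dlog\alpha\in\Omega^2_{\C(X)/\oQ}$ comes from $\Omega^2_{\C/\oQ}$. Passing to
differentials over $k$ annihilates the $dc_l$, and we find that
$$
\frac{df}{f}\wedge\frac{dh}{h}\in\Omega^2_{\C(X)/k}
$$
comes from $\Omega^2_{\C/k}$. Let $\delta$ be a nonzero derivation of $\C(X)$
over $\C$. Contraction with $\delta$ gives
$(\delta f)\,dh-(\delta h)\,df=0$ in $\Omega^1_{\C(X)/k}$, where
$\delta f\ne 0$. Hence $f$ and $h$ are algebraically dependent over $k$.

Let $\Gamma$ be the smooth projective curve over $k$ with function field
$k(f,h)$. Then $f$ and $h$ are pulled back by a nonconstant morphism
$\varphi:X\to\Gamma_{\C}$. The Jacobian of $X$ is simple, and it is not
isogenous to an abelian variety defined over $k$ by (5.3.2). So $\Gamma=\P^1$.
Choose a zero and a pole of each of $f$ and $h$ on $\P^1$. These four points
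are distinct, and their inverse images are contained in $S$. For
$d=\deg\varphi$, the Riemann-Hurwitz formula gives
$$
2g-2\ge-2d+(4d-2g),\quad\text{that is,}\quad d\le 2g-1.
$$
The difference of the fibers of $\varphi$ over the chosen zero and pole of $f$
is then a principal divisor which contradicts (5.3.1). So $t\ne 0$. Together
with (5.1), this proves Theorem~(0.3).

\medskip\noindent
{\bf 5.4.~Remarks.} (i) Let $X$ be a very general curve of genus $g\ge 2$,
and $k$ the algebraic closure of the field generated by the constants in a
relation with $2g-3$ terms. By (5.1.1) these constants are algebraically
independent, and $\mu_k(\Pic^0(X))=g$. So the condition $\mu_k(A)>\dim A$ in
Theorem~(0.2) cannot be replaced by $\mu_k(A)\ge\dim A$.

\medskip
(ii) Let $X$ be as in (i), and $S$ any set of at most $2g-3$ points of $X$.
If $\alpha\in K_2(\C(X))$ has trivial tame symbols outside $S$, then the
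element of $\Pic^0(X)\otimes\C^*$ defined by its tame symbols is a sum of at
most $2g-4$ terms, and hence vanishes. So a nonzero multiple of $\alpha$ is
the sum of an element of $H^0(X,\cK_2)$ and of symbols $\{u,c\}$, where $u$ is
a unit on $X\setminus S$ and $c\in\C^*$.

\medskip
(iii) A relation on a curve gives one of the same length on its Jacobian, by
using a correspondence as in (4.2.1). So the bound $g(g-1)/2$ is attained on
a very general principally polarized abelian variety for $g=2,3$. For
$g\ge 4$ we have proved only the inequality.

\bigskip\bigskip
\end{document}
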